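\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}

\title{A short proof of the single ring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Mathematics Subject Classification:} 60B20 (46L54)

\begin{abstract}
We give an elementary, self-contained proof of the single ring theorem of
Guionnet, Krishnapur and Zeitouni for the matrices $A_n=U_nT_nV_n$. The proof
rests on the observation that one plane rotation turns $A_n$ into a matrix with
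a uniformly distributed invariant subspace of any prescribed dimension. It
follows that $\log|\det(z-A_n)|^2$ is, on average, within $O(\log n)$ of the
logarithm of an explicit second moment. The singular values of $z-A_n$ are never
considered. The unitary and orthogonal groups are treated together.
\end{abstract}

\section{The problem}

By theorems of Weyl \cite{weyl} and Horn \cite{horn}, the singular values of a
matrix constrain its eigenvalues only through a family of product inequalities.
A random matrix with the same singular values is much more rigid. Let $A=UTV$,
with $T$ diagonal and $U,V$ independent and Haar distributed, and suppose that
the empirical measure of $T$ has a limit as the dimension grows. Two questions
arise.
\begin{enumerate}
\item Does the empirical measure of the eigenvalues of $A$ converge?
\item If it does, what is the limit, and what is its support?
\end{enumerate}
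Feinberg and Zee \cite{FZ} predicted that the eigenvalues fill one annulus or a
disc, however many gaps the singular values have. The candidate limit is the
Brown measure of an $R$-diagonal operator, computed by Haagerup and Larsen
\cite{HL}. Guionnet, Krishnapur and Zeitouni \cite{GKZ} proved convergence to it
under two technical hypotheses, one on the least singular value of $z-A$ and one
on the Stieltjes transform of $T$. Rudelson and Vershynin \cite{RV} removed the
first. The second was relaxed by Basak and Dembo \cite{BD} and, for the unitary
group, removed by Ho and Zhong \cite{HZ}, following the local laws of
\cite{BG,BES}. These proofs have two substantial ingredients: a lower bound on
the least singular value of $z-A$, and resolvent estimates near the real axis
for the Hermitization of $z-A$. Our purpose is to give a proof that needs
neither.

Two earlier lines of work are closer to our method. Fyodorov and Khoruzhenko
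\cite{FK1,FK2} computed $E|\det(z-A)|^2$, and noticed that the Feinberg--Zee law
results if one assumes that logarithm and expectation can be interchanged. We
prove that they can. Han and Song \cite{HanSong} recently justified such an
interchange for matrices with independent entries, by means of a fourth moment
bound and concentration. The second line starts with Dedieu and Shub \cite{DS}.
They showed, for the unitary group, that the product of the $k$ largest
eigenvalue moduli of $A$ dominates, in logarithmic mean, the factor by which $T$
expands volume on a random $k$-dimensional subspace. Paik \cite{Paik} deduced an
asymptotic form of this inequality, for both groups, from the single ring
theorem. We argue in the opposite direction, after proving directly the
approximate form that we need.

\section{The limiting spectral density}

Let $\F$ be $\C$ or $\R$, and let $\UU(n)$ be the group of linear isometries of
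$\F^n$, that is, the unitary or the orthogonal group. Let $U_n,V_n$ be
independent Haar elements of $\UU(n)$. Let $T_n$ be a possibly random diagonal
matrix with nonnegative entries, independent of $(U_n,V_n)$, and put
$A_n=U_nT_nV_n$. For a matrix $B$ with eigenvalues $\lambda_1,\dots,\lambda_n$
we write $L_B=\frac1n\sum_j\delta_{\lambda_j}$.

For a compactly supported probability measure $\sigma$ on $\R$, let
$\tilde\sigma$ be its symmetrization and let
$G_\sigma(z)=\int(z-x)^{-1}d\sigma(x)$. The restriction of $G_\sigma$ to a
neighborhood of infinity has a functional inverse $G_\sigma^{-1}$. The free
convolution $\sigma_1\boxplus\sigma_2$ is the compactly supported probability
measure defined by
\begin{equation}\label{eq-free}
G^{-1}_{\sigma_1\boxplus\sigma_2}(w)
=G^{-1}_{\sigma_1}(w)+G^{-1}_{\sigma_2}(w)-1/w
\qquad\text{for small }w\ne0,
\end{equation}
see \cite[Section 5.3]{AGZ}. This definition is all that we use from free
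probability.

\begin{theorem}\label{main}
Assume that $L_{T_n}$ converges weakly in probability to a probability measure
$\Theta$, and that $P(\|T_n\|>M)\to0$ for some constant $M$. Put
$\nu^z=\tilde\Theta\boxplus\tilde\delta_{|z|}$.
\begin{itemize}
\item[a.] $L_{A_n}$ converges weakly in probability to a probability measure
$\mu_A$, given in the sense of distributions by
\begin{equation}\label{eq-mu}
\mu_A=\frac1{2\pi}\Delta_z\int\log|x|\,d\nu^z(x).
\end{equation}
\end{itemize}
Suppose also that $\Theta(\{0\})=0$ and that $\Theta$ is not a point mass.
\begin{itemize}
\item[b.] The measure \eqref{eq-mu} has a radially symmetric density $\rho_A$.
\item[c.] Its support is the ring $\{a\le|z|\le b\}$, where
\begin{equation}\label{eq-ab}
a=\Big(\int x^{-2}d\Theta(x)\Big)^{-1/2}<\;
b=\Big(\int x^{2}d\Theta(x)\Big)^{1/2}.
\end{equation}
In particular, $a=0$ exactly when $\int x^{-2}d\Theta(x)=\infty$.
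\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1]{GKZ} and its orthogonal version.
Indeed, it is assumed there that $|\Im G_{\tilde L_{T_n}}(z)|\le\kappa_1$ for
$\Im z>n^{-\kappa}$. Letting $n\to\infty$ gives
$\tilde\Theta(\{x\})\le\eta|\Im G_{\tilde\Theta}(x+i\eta)|\le\kappa_1\eta$ for
all $x\in\R$ and $\eta>0$, so $\Theta$ has no atoms. The hypothesis on the least
singular value is not needed.
\end{remark}

\subsection{Description of the proof}

For a probability measure $\sigma$ on $[0,M]$ and $r>0$, set
\begin{equation}\label{eq-h}
f_\sigma(t,r)=\int\log\big(tr^2+(1-t)x^2\big)\,d\sigma(x),\qquad
h_\sigma(r)=\frac12\sup_{0<t<1}f_\sigma(t,r).
\end{equation}
All the probability in the paper goes into the following estimate, which is
uniform in $T$ and $r$.

\begin{proposition}\label{prop}
Let $n\ge2$, let $T$ be a deterministic nonnegative diagonal matrix, and let
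$A=U_nTV_n$. If $z$ is uniform on the circle $\{|z|=r\}$, $r>0$, and independent
of $A$, then
\[
E\Big|\frac1n\log|\det(z-A)|-h_{L_T}(r)\Big|\le C\,\frac{\log n}{n}.
\]
\end{proposition}

\noindent The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item By calculus, $h_\Theta(|z|)=\int\log|x|\,d\nu^z(x)$, and the Laplacian of
this function is supported on one ring (Section \ref{sec-limit}).
\item The second moment of the determinant gives the upper half of Proposition
\ref{prop} (Section \ref{sec-moment}).
\item If a matrix $B$ has an invariant subspace $\KK$ of dimension $k$, then the
average of $\log|\det(z-B)|$ over $|z|=r$ is at least
$(n-k)\log r+\log|\det(B|_\KK)|$. A plane rotation, which costs $O(\log n)$,
provides $A$ with such a subspace, uniformly distributed. The best choice of $k$
gives the lower half (Section \ref{sec-lower}).
\item Green's formula turns Proposition \ref{prop} into convergence of $L_{A_n}$
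(Section \ref{sec-proof}).
\end{enumerate}

\subsection*{Notation}
The letter $C$ denotes absolute constants, not always the same. We put
$\beta=\dim_\R\F\in\{1,2\}$. A random subspace of $\F^n$ of a given dimension is
called uniform if its law is $\UU(n)$-invariant. If $T$ has diagonal entries
$s_1,\dots,s_n$, then
\[
s_I=\prod_{i\in I}s_i\quad(I\subset\{1,\dots,n\}),\qquad
p_k=\binom nk^{-1}\sum_{|I|=k}s_I^2 .
\]
The matrix $U_nTV_n$ is similar to $V_nU_nT$. In proving Proposition \ref{prop}
we therefore take $A=UT$, with $U$ a Haar element of $\UU(n)$.

\section{An auxiliary problem: the function $h_\sigma$ and the second moment}

\subsection{The limiting potential}\label{sec-limit}

We first check that the singularity of the logarithm in \eqref{eq-h} is
harmless. For $\epsilon>0$, define $h^\epsilon_\sigma(r)$ by adding
$\epsilon r^2$ to the argument of that logarithm. The new argument equals
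$(1+\epsilon)(t'r^2+(1-t')x^2)$ with $t'=(t+\epsilon)/(1+\epsilon)$, so
\begin{equation}\label{eq-eps}
h_\sigma(r)\le h_\sigma^\epsilon(r)\le h_\sigma(r)+\epsilon/2 .
\end{equation}

\begin{lemma}\label{lem-cont}
If $\sigma_j\to\sigma$ weakly on $[0,M]$, then
$h_{\sigma_j}(|z|)\to h_\sigma(|z|)$ in $L^1_{\rm loc}(\C)$.
\end{lemma}

\begin{proof}
For fixed $r$ and $\epsilon$, the integrands that define $h^\epsilon_\sigma(r)$
are bounded and Lipschitz on $[0,M]$, uniformly in $t$. Hence
$h^\epsilon_{\sigma_j}(r)\to h^\epsilon_\sigma(r)$, and \eqref{eq-eps} gives
$h_{\sigma_j}(r)\to h_\sigma(r)$. The convergence is dominated, because
$\log r\le h_{\sigma_j}(r)\le\log\max(r,M)$.
\end{proof}

The next two lemmas are a variational form of computations in \cite{HL,HS}. We
include the proofs.

\begin{lemma}\label{lem-free}
For $|z|=r>0$, we have $\int\log|x|\,d\nu^z(x)=h_\Theta(r)$.
\end{lemma}

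\begin{proof}
For $\eta>0$, let $L(\eta)=\int\log(\eta^2+x^2)\,d\nu^z(x)$ and
\[
\Lambda(\eta)=\sup_{0<t<1}\int\log Q\,d\Theta(x),\qquad
Q=\big(r\sqrt t+\eta\sqrt{1-t}\big)^2+(1-t)x^2 .
\]
As $\eta\downarrow0$, $L(\eta)\to2\int\log|x|\,d\nu^z$ by monotone convergence.
Also $\Lambda(\eta)\to2h_\Theta(r)$ by \eqref{eq-eps}, since
$0\le Q-tr^2-(1-t)x^2\le r\eta+\eta^2$. It thus suffices to prove that
$L=\Lambda$.

As a function of $t$, $Q$ is bounded away from zero and is the sum of an affine
function and $2r\eta\sqrt{t(1-t)}$. So $\int\log Q\,d\Theta$ has a negative
second derivative in $t$, and slopes $+\infty$ at $0$ and $-\infty$ at $1$. It
has a unique maximizer $t_\eta\in(0,1)$, and by the implicit function theorem
$\Lambda$ is real analytic on $(0,\infty)$, as is $L$. When $\eta\to\infty$ we
have $Q/\eta^2=1-t+O(1/\eta)$ uniformly. Hence $t_\eta\to0$ and
$\Lambda(\eta)=2\log\eta+o(1)=L(\eta)+o(1)$. It remains to show that
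$L'(\eta)=\Lambda'(\eta)$ for large $\eta$.

The substitution $t=y^2/(r^2+y^2)$, $y>0$, gives
$Q=r^2((y+\eta)^2+x^2)/(r^2+y^2)$. At the maximizing $y$, therefore,
\[
g:=\int\frac{y+\eta}{(y+\eta)^2+x^2}\,d\Theta(x)=\frac{y}{r^2+y^2},
\qquad \Lambda'(\eta)=2g .
\]
The first relation says that
$G_{\tilde\Theta}(i(y+\eta))=-ig=G_{\tilde\delta_r}(ir^2/y)$. For large $\eta$,
$y$ is small, so both arguments are near infinity and \eqref{eq-free} yields
\[
G_{\nu^z}^{-1}(-ig)=i(y+\eta)+ir^2/y-i/g=i\eta .
\]
Thus $L'(\eta)=-2\Im G_{\nu^z}(i\eta)=2g$.
\end{proof}

\begin{lemma}\label{lem-ring}
Suppose that $\Theta(\{0\})=0$ and that $\Theta$ is not a point mass. Then
$\frac1{2\pi}\Delta h_\Theta(|z|)$ is a probability measure with a radial
density, which is positive for $a<|z|<b$ and zero elsewhere.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $a<b$. Write $f=f_\Theta$ and
$D=tr^2+(1-t)x^2$. Then $\partial_tf=\int(r^2-x^2)D^{-1}d\Theta$, and
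\[
\partial_t^2f=-\int\frac{(r^2-x^2)^2}{D^2}\,d\Theta<0,\qquad
\partial_r\partial_tf=\int\frac{2rx^2}{D^2}\,d\Theta>0 .
\]
As $t$ runs from $0$ to $1$, $\partial_tf$ decreases from $r^2/a^2-1$ (which is
$+\infty$ if $a=0$) to $1-b^2/r^2$. For $r\le a$ the supremum in \eqref{eq-h} is
thus approached at $t=0$, and $h_\Theta(r)=\int\log x\,d\Theta$. For $r\ge b$ it
is approached at $t=1$, and $h_\Theta(r)=\log r$. For $a<r<b$, and only then,
$\partial_tf$ has a zero $t=F(r)$ in $(0,1)$. By the implicit function theorem
$F$ is smooth and $F'>0$. Moreover, at $t=F(r)$,
\[
rh_\Theta'(r)=\int\frac{tr^2}{D}\,d\Theta=t+t(1-t)\,\partial_tf=F(r).
\]
For fixed $t\in(0,1)$, bounded convergence shows that $\partial_tf$ tends to
$-1/(1-t)$ as $r\to0$ and to $1/t$ as $r\to\infty$, so it vanishes for some $r$.
Hence $F$ maps $(a,b)$ onto $(0,1)$. Extend $F$ continuously by $0$ and $1$.

Let $\mu$ be the radial probability measure with $\mu(|z|\le r)=F(r)$. Its
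density is $F'(|z|)/(2\pi|z|)$ for $a<|z|<b$, and zero elsewhere. At $|z|=r$,
its potential is
\[
\int\log|z-w|\,d\mu(w)=\int\log\max(r,|w|)\,d\mu(w).
\]
This function of $r$ has derivative $F(r)/r$ and equals $\log r$ for $r\ge b$.
The same holds for $h_\Theta$ away from $a$ and $b$, and $h_\Theta$ is
continuous because $0\le h_\Theta(r')-h_\Theta(r)\le\log(r'/r)$ for $r<r'$. So
$h_\Theta(|z|)$ is the potential of $\mu$.
\end{proof}

\subsection{Finite $n$: the second moment}\label{sec-moment}

The identity in the next lemma is that of Fyodorov and Khoruzhenko \cite{FK1}.

\begin{lemma}\label{lem-moment}
Let $|z|=r>0$, $m_k=r^{2(n-k)}p_k$ and $\Phi=\exp(2nh_{L_T}(r))$. Then
\[
\Phi\le\max_{0\le k\le n}m_k
\qquad\text{and}\qquad
E|\det(z-UT)|^2=\sum_{k=0}^nm_k\le(n+1)\Phi .
\]
\end{lemma}

\begin{proof}
Expand in principal minors:
\[
\det(z-UT)=\sum_I(-1)^{|I|}z^{n-|I|}s_I\det U_{I,I}.
\]
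The terms are orthogonal in $L^2$, since changing the sign of one column
preserves the law of $U$. For $|I|=k$, the $\binom nk$ variables
$|\det U_{I',I}|^2$, $|I'|=k$, have the same law, and they sum to $1$ by the
Cauchy--Binet formula. So each has mean $\binom nk^{-1}$, which proves the
identity. Next,
\[
e^{nf_{L_T}(t,r)}=\prod_{i=1}^n\big(tr^2+(1-t)s_i^2\big)
=\sum_{k=0}^n\binom nk t^{n-k}(1-t)^k\,m_k ,
\]
and $\Phi$ is the supremum of this expression over $t$. The binomial weights sum
to $1$, which gives the first inequality. Each has integral $1/(n+1)$ over
$(0,1)$, which gives the second.
\end{proof}

\section{Lower estimates for the determinant}\label{sec-lower}

In this section we prove Proposition \ref{prop}, after three lemmas. Given
orthonormal vectors $v,w$, let $R_\theta\in\UU(n)$ be the rotation
\[
R_\theta v=v\cos\theta+w\sin\theta,\qquad
R_\theta w=-v\sin\theta+w\cos\theta,
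\]
acting as the identity on $\{v,w\}^\perp$. The first lemma is the main point of
the paper. Its proof reveals a random matrix along its Krylov subspaces, a
device familiar from the tridiagonal and Hessenberg models of Trotter
\cite{Trotter} and Killip and Nenciu \cite{KN}.

\begin{lemma}\label{lem-krylov}
Let $T$ be invertible and let $1\le k<n$. After enlarging the probability space,
one can write $U=R_\theta U_0$, with random $v,w,\theta$ and $U_0\in\UU(n)$, in
such a way that
\begin{itemize}
\item[(i)] $U_0T$ leaves invariant a uniform subspace $\KK$ of dimension $k$;
\item[(ii)] $\theta$ is independent of $(U_0,v,w)$ and has a density on
$(0,\pi/2)$ bounded by $2n$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a random isometry $U$ is \emph{Haar off} a subspace $S$ if $U|_S$ is
deterministic and $U|_{S^\perp}$ is a uniformly distributed isometry onto
$(US)^\perp$. In that case, by invariance of Haar measure, a unit vector
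$u\perp S$ has image $Uu$ uniform on the unit sphere of $(US)^\perp$, and
conditionally on $Uu$, $U$ is Haar off $S\oplus\F u$.

Let $\KK_0=\{0\}$, let $\KK_1$ be a uniform line independent of $U$, and let
\[
\KK_{j+1}=\KK_j+UT\KK_j,\qquad j\ge1 .
\]
Let $\FF_j$ be the $\sigma$-field generated by $\KK_1,\dots,\KK_j$ and the
restriction of $U$ to $T\KK_{j-1}$. We show by induction on $j\le n$ that
\begin{quote}
$\KK_j$ is uniform of dimension $j$, and conditionally on $\FF_j$, $U$ is Haar
off $T\KK_{j-1}$.
\end{quote}
This is clear for $j=1$. Assume it up to some $j<n$, and choose an
$\FF_j$-measurable unit vector $u\in T\KK_j$ orthogonal to $T\KK_{j-1}$. The
space $UT\KK_{j-1}$ is a hyperplane of $\KK_j$; let $\ell$ be the line in
$\KK_j$ orthogonal to it. Given $\FF_j$, the vector $Uu$ is uniform on the unit
sphere of $(UT\KK_{j-1})^\perp=\ell\oplus\KK_j^\perp$. Hence
\begin{equation}\label{eq-polar}
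Uu=v\cos\theta+w\sin\theta ,
\end{equation}
where $v,w,\theta$ are independent given $\FF_j$, the vectors $v$ and $w$ are
uniform on the unit spheres of $\ell$ and $\KK_j^\perp$, and $\theta$ has
density proportional to
\[
\cos^{\beta-1}\theta\,\sin^{d-1}\theta\quad\text{on }(0,\pi/2),
\qquad d=\beta(n-j).
\]
It follows that $\KK_{j+1}=\KK_j\oplus\F w$ is uniform of dimension $j+1$. Since
$\FF_{j+1}$ is generated by $\FF_j$ and $Uu$, the induction is complete.

Now take $v,w,\theta$ from \eqref{eq-polar} at step $j=k$, and put $\KK=\KK_k$
and $U_0=R_\theta^{-1}U$. The rotation fixes $UT\KK_{k-1}$ pointwise, so
\begin{equation}\label{eq-U0}
U_0=U\ \text{ on }T\KK_{k-1},\qquad U_0u=v .
\end{equation}
Thus $U_0T\KK=UT\KK_{k-1}\oplus\ell=\KK$, which is (i). Given
$(\FF_k,v,w,\theta)$, the matrix $U_0$ is Haar off $T\KK$, with restriction
\eqref{eq-U0}. This conditional law does not involve $\theta$, and $\theta$ is
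independent of $(\FF_k,v,w)$. So $\theta$ is independent of $(U_0,v,w)$.
Finally, $\cos^{\beta-1}\theta\sin^{d-1}\theta$ is at most $1$, and its integral
is at least $\int_0^{\pi/2}\cos\theta\sin^{d-1}\theta\,d\theta=1/d$. The density
of $\theta$ is therefore at most $d\le2n$.
\end{proof}

The second lemma bounds the cost of undoing the rotation.

\begin{lemma}\label{lem-rot}
Let $n\ge2$, and let $\theta$ have a density on $(0,\pi/2)$ bounded by $2n$. For
every complex polynomial $q$ of degree at most $2$,
\[
E\log|q(e^{i\theta})|\ge\log|q(1)|-C\log n .
\]
\end{lemma}

\begin{proof}
By factoring, it is enough to treat $q(\zeta)=\zeta-\rho e^{i\alpha}$ with
$\rho\ge0$. With $\varphi=(\theta-\alpha)/2$,
\[
|q(e^{i\theta})|=|e^{i\varphi}-\rho e^{-i\varphi}|
\ge(1+\rho)|\sin\varphi|\ge|q(1)|\,|\sin\varphi| .
\]
By Jensen's inequality,
$-E\log|\sin\varphi|\le2\log E|\sin\varphi|^{-1/2}\le2\log(Cn)$.
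\end{proof}

The third lemma estimates the expansion of volume by $T$ on a uniform subspace.

\begin{lemma}\label{lem-vol}
Let $T$ be invertible, and let the columns of the $n\times k$ matrix $W$ be an
orthonormal basis of a uniform subspace. Then
\[
E\log\det(W^*T^2W)\ge\log p_k-2(1+\log n).
\]
\end{lemma}

\begin{proof}
If the columns of $N$ are any basis of the same subspace, then
$\det(W^*T^2W)=\det(N^*T^2N)/\det(N^*N)$. We may thus compute with an
$n\times k$ matrix $N$ of independent standard Gaussians in $\F$, normalized by
$E|N_{ij}|^2=1$. Let $N_I$ be the square submatrix with rows in $I$, $|I|=k$,
and let $c_k=E\log|\det N_I|^2$, which does not depend on $I$. By Cauchy--Binet,
\[
\det(N^*T^2N)=\sum_{|I|=k}s_I^2|\det N_I|^2 .
\]
Concavity of the logarithm, with weights proportional to $s_I^2$, gives
\[
E\log\det(N^*T^2N)\ge\log\Big(\binom nkp_k\Big)+c_k .
\]
For the denominator, Cauchy--Binet and $E|\det N_I|^2=k!$ give
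\[
E\log\det(N^*N)\le\log E\det(N^*N)=\log\Big(\binom nk k!\Big).
\]
By Gram--Schmidt, $|\det N_I|^2$ is distributed as $\gamma_1\cdots\gamma_k$,
where $\gamma_j$ is the squared norm of a standard Gaussian vector in $\F^j$.
The standard bound $\Gamma'(x)/\Gamma(x)\ge\log x-1/x$ yields
\[
E\log\gamma_j=\frac{\Gamma'(\beta j/2)}{\Gamma(\beta j/2)}+\log\frac2\beta
\ge\log j-\frac2j .
\]
Hence $c_k\ge\log k!-2(1+\log n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For an $n\times n$ matrix $B$ with eigenvalues $\lambda_j$, Jensen's formula
reads
\begin{equation}\label{eq-jensen}
J(B):=\frac1{2\pi}\int_0^{2\pi}\log|\det(re^{i\varphi}-B)|^2\,d\varphi
=\sum_{j=1}^n\log\max(r^2,|\lambda_j|^2).
\end{equation}
With $m_k$ as in Lemma \ref{lem-moment}, we claim that
\begin{equation}\label{eq-lower}
EJ(UT)\ge\log m_k-C\log n,\qquad 0\le k\le n .
\end{equation}
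For $k=0$ and $k=n$ this is immediate from \eqref{eq-jensen}. Let $1\le k<n$.
Since $J$ is continuous, we may assume that $T$ is invertible, and write
$U=R_\theta U_0$ as in Lemma \ref{lem-krylov}.

In a basis of $\C^n$ that depends only on $v$ and $w$, we have
$R_\theta={\rm diag}(e^{i\theta},e^{-i\theta},1,\dots,1)$. In that basis the
first row of $z-R_\theta U_0T$ is affine in $e^{i\theta}$, the second is affine
in $e^{-i\theta}$, and the others do not depend on $\theta$. So
\[
\det(z-R_\theta U_0T)=e^{-i\theta}q(e^{i\theta}),
\]
where the polynomial $q$ has degree at most $2$ and is determined by
$(z,U_0,v,w)$. Apply Lemma \ref{lem-rot} conditionally on these variables, and
then average. The logarithms are bounded above, so Fubini's theorem applies, and
we get
\[
EJ(UT)\ge EJ(U_0T)-C\log n .
\]
Let the columns of $W$ be an orthonormal basis of $\KK$. By invariance,
$U_0TW=WB_0$ for a $k\times k$ matrix $B_0$. The eigenvalues of $B_0$ are $k$ of
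those of $U_0T$, and $B_0^*B_0=W^*T^2W$. Hence, by \eqref{eq-jensen},
\[
J(U_0T)\ge(n-k)\log r^2+\log\det(W^*T^2W),
\]
and Lemma \ref{lem-vol} gives \eqref{eq-lower}.

Let $Y=|\det(z-UT)|^2/\Phi$. By Lemma \ref{lem-moment} and \eqref{eq-lower},
\[
EY\le n+1,\qquad E\log Y\ge-C\log n .
\]
Since $|\log Y|\le2\log(1+Y)-\log Y$, we conclude that
$E|\log Y|\le2\log(n+2)+C\log n$. Dividing by $2n$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Replacing $T_n$ by $0$ on the event $\{\|T_n\|>M\}$, we may assume that
$\|T_n\|\le M$ always. Then $\Theta$ is supported in $[0,M]$, and every
$L_{A_n}$ is supported in the disc $\{|z|\le M\}$. Let $\psi$ be a smooth
function supported in $\{|z|\le R\}$, and let $d^2z$ denote Lebesgue measure on
$\C$. By Green's formula,
\[
\int\psi\,dL_{A_n}
=\frac1{2\pi}\int\Delta\psi(z)\,\frac1n\log|\det(z-A_n)|\,d^2z .
\]
Apply Proposition \ref{prop} conditionally on $T_n$ and integrate in polar
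coordinates. This gives
\[
E\Big|\int\psi\,dL_{A_n}
-\frac1{2\pi}\int\Delta\psi(z)\,h_{L_{T_n}}(|z|)\,d^2z\Big|
\le CR^2\|\Delta\psi\|_\infty\frac{\log n}n .
\]
By Lemma \ref{lem-cont} it follows that, in probability and hence in mean,
\begin{equation}\label{eq-conv}
\int\psi\,dL_{A_n}\longrightarrow
\frac1{2\pi}\int\Delta\psi(z)\,h_\Theta(|z|)\,d^2z .
\end{equation}
Let $\mu_A$ be a weak limit point of the measures $EL_{A_n}$. It is a
probability measure on the disc, and \eqref{eq-conv} shows that
$\mu_A=\frac1{2\pi}\Delta h_\Theta(|z|)$. Smooth functions are uniformly dense
among continuous functions on the disc, so \eqref{eq-conv} also shows that
$L_{A_n}\to\mu_A$ weakly in probability. Lemma \ref{lem-free} gives
\eqref{eq-mu}, which completes part a. Parts b and c are Lemma \ref{lem-ring}.
\qed

\end{document}
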